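\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\nQ}{\|Q\|_{\alpha,(1,1)}}
\newcommand{\nK}{\|K\|_{\cK_\eta}}
\allowdisplaybreaks

\begin{document}

\title[Volterra integrals via summation by parts]
{Two dimensional Volterra integrals via summation by parts}
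\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Benth and Harang on two dimensional
operator-valued Volterra integrals. These integrals represent the covariance of
Volterra processes whose driving Gaussian noise has a merely H\"older continuous
covariance. No sewing lemma is used. One summation by parts bounds every Riemann
sum by a product of two scalar quantities, and this single bound yields both the
convergence of the sums and the four regularity estimates of the theorem, with an
explicit constant. As applications we obtain a rate of convergence, and the
H\"older regularity of the resulting covariance operator at the endpoint exponent.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

A Volterra process records the past of a noise through a deterministic kernel.
Given a centred Gaussian process $W$ in a Hilbert space $H$ with covariance
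operator $Q$, and a kernel $K$ with values in the bounded operators on $H$, one sets
\[
X(t)=\int_0^t K(t,r)\,dW(r).
\]
A formal computation expresses the covariance of $X$ through integrals of the form
\begin{equation}\label{eq:formal}
\int_0^t\int_0^{t'}K(\tau,r)\,d^2Q(r,r')\,K(\tau',r')^*,
\qquad t\le\tau,\quad t'\le\tau'.
\end{equation}
There are two obstacles to defining \eqref{eq:formal}. The kernel may blow up like
$(\tau-r)^{-\eta}$, as it does for fractional processes. Moreover, $Q$ may be no
better than $\alpha$-H\"older continuous in each variable, as happens when the noise
is run along an irregular clock. In that case $d^2Q$ need not be a measure.

Benth and Harang \cite[Thm.~17]{BH} proved that the Riemann sums of
\eqref{eq:formal} converge in operator norm whenever $\alpha>\eta$, that the limit is
additive, and that it obeys four regularity estimates. Their proof builds two
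boundary integrals with the Volterra sewing lemma of \cite{HT}. It then refines
dyadically in both variables, in the manner of \cite{Harang}, and gives separate
arguments for uniqueness and for the passage to arbitrary partitions. Finally the
scheme is run again for increments of the kernel in $\tau$ and $\tau'$.

The purpose of this article is to prove the same theorem by a direct computation
with finite sums. The hypotheses of \cite{BH} make $r\mapsto K(\tau,r)$ locally
Lipschitz off the diagonal, with a constant of order $(\tau-r)^{-1-\eta}$. This
function is not integrable up to $\tau$. However, summation by parts pairs the
increments of the kernels at $r$ and $r'$ with the increment of $Q$ over the whole
remaining rectangle $[r,t]\times[r',t']$, and that increment is of order
$(t-r)^\alpha(t'-r')^\alpha$. The two variables separate, and each contributes
\[
\int_0^t(\tau-r)^{-1-\eta}(t-r)^\alpha\,dr\le\frac{t^{\alpha-\eta}}{\alpha-\eta}.
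\]
The same bound, applied on each interval of a partition, shows that the Riemann sums
are Cauchy. The four estimates come from inserting two kinds of integrand on either
side of $Q$. Beyond this we use only dominated convergence and the completeness of
the space of bounded operators.

The ingredients have a long history. Partial summation is due to Abel, and its
versions for multiple sums and integrals go back to Hardy \cite{Hardy} and
W.~H.~Young \cite{Young}. Integration by parts is a standard way to define Wiener
integrals of functions of bounded variation, see e.g.\ \cite{KR}. Compensating the
derivative of a singular kernel by a H\"older increment is the idea behind Marchaud's
fractional derivative and the operator $K^*$ of Al\`os, Mazet and Nualart \cite{AMN}.
Deya and Tindel \cite{DT} use this compensation for one dimensional singular Young
integrals. In two dimensions, the closest device we know of is the operator
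$\cK^*\otimes\cK^*$ of Lim \cite{Lim}, which integrates a rectangular increment
against two kernel derivatives. It serves there to integrate H\"older functions
against a scalar Volterra covariance. The integrands in \cite{Lim}, like those in
Towghi's two dimensional Young theory \cite{Towghi}, are bounded, so these results do
not cover \eqref{eq:formal}. Our contribution is the observation that the discrete
form of this classical device proves the whole of \cite[Thm.~17]{BH}.

\subsection{Outline of the article}
The material is arranged as follows.
\begin{enumerate}[leftmargin=1.6cm]
\item[Sec. 2] We recall the classes of covariance operators and kernels.
\item[Sec. 3] We sum by parts and prove the main result, Theorem \ref{thm:main}.
\item[Sec. 4] We deduce a rate of convergence and the endpoint H\"older regularity.
\end{enumerate}
Formulas and numbering quoted from \cite{BH} refer to the 2020 preprint. The
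estimates printed there contain some misprints. Appendix \ref{app} lists them, shows
that they cannot be kept, and derives the intended inequalities from
Theorem \ref{thm:main}.

\subsection{Notation}
We fix $T>0$ and a Hilbert space $H$. The space of bounded operators on $H$ is
$\cL(H)$, with operator norm $\|\cdot\|$. We write $\Delta_n^T$ for the set of
$(s_1,\dots,s_n)\in[0,T]^n$ with $s_1\ge\dots\ge s_n$. The increment of a function $F$
over the rectangle $[s,t]\times[s',t']$ is
\[
\square_{(s,s'),(t,t')}F=F(t,t')-F(s,t')-F(t,s')+F(s,s').
\]
It is additive when the rectangle is cut into a grid. A partition $\cP$ is identified
with its set of intervals, and $|\cP|$ is its mesh. Sums and integrals over an
interval of length zero are $0$. We put $0^0=1$ and $0^{-a}=\infty$ for $a>0$.

\section{Covariance operators and Volterra kernels}

The two classes below are taken from \cite[Defs.~11 and~15]{BH}.

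\begin{defn}
Let $\alpha\in(0,1)$. For $Q:[0,T]^2\to\cL(H)$, let $\nQ$ be the least constant such that
\begin{equation}\label{eq:Q}
\|\square_{(s,s'),(t,t')}Q\|\le\nQ\,|t-s|^\alpha|t'-s'|^\alpha,
\qquad s\le t,\quad s'\le t'.
\end{equation}
Let $\|Q\|_{\cQ_\alpha}$ be the sum of $\nQ$, $\sup_{t'}\|Q(\cdot,t')\|_\alpha$ and
$\sup_t\|Q(t,\cdot)\|_\alpha$, where $\|\cdot\|_\alpha$ is the $\alpha$-H\"older
seminorm. We write $Q\in\cQ_\alpha$ if $\|Q\|_{\cQ_\alpha}<\infty$.
\end{defn}

\begin{defn}
Let $\eta\in[0,1)$. A family $K(\tau,u)\in\cL(H)$, $0\le u<\tau\le T$, belongs to
$\cK_\eta$ if there are constants $k_1,\dots,k_4$ such that, for all
$0\le u\le v<\tau_2\le\tau_1\le T$ and all $\theta,\nu\in[0,1]$,
\begin{align}
\|K(\tau_2,u)\|&\le k_1|\tau_2-u|^{-\eta},\label{eq:K1}\\
\|K(\tau_1,u)-K(\tau_2,u)\|&\le k_2|\tau_1-\tau_2|^\nu|\tau_2-u|^{-\eta-\nu},\label{eq:K2}\\
\|K(\tau_2,v)-K(\tau_2,u)\|&\le k_3|v-u|^\theta|\tau_2-v|^{-\eta-\theta},\label{eq:K3}\\
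\|\square_{(\tau_2,u),(\tau_1,v)}K\|&\le
k_4|\tau_1-\tau_2|^\nu|v-u|^\theta|\tau_2-v|^{-\eta-\nu-\theta}.\label{eq:K4}
\end{align}
The sum of the four least constants is denoted by $\nK$.
\end{defn}

\begin{rem}\label{rem:class}
In the seminorm of \cite{BH} corresponding to \eqref{eq:K4}, the last factor has
$|\tau_2-u|$ in place of $|\tau_2-v|$. That condition implies \eqref{eq:K4} with the
same constant, so our class contains theirs and our norm is no larger. The form
\eqref{eq:K4} is the one used in \cite{HT}.
\end{rem}

\begin{example}
For $A\in\cL(H)$, the fractional kernel $K(\tau,u)=(\tau-u)^{-\eta}A$ lies in
$\cK_\eta$. The cases $\theta,\nu\in\{0,1\}$ follow from the mean value theorem, and
the others from taking geometric means.
\end{example}

\section{Construction of the double Volterra integral}

We first treat general integrands, and then specialize to Volterra kernels.
Throughout, $\alpha\in(0,1)$ and $Q\in\cQ_\alpha$ are fixed.

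\subsection{Summation by parts}

\begin{defn}
Let $0\le s<t\le T$ and $f:[s,t)\to\cL(H)$. A continuous function
$w:[s,t)\to[0,\infty)$ is a \emph{weight} for $f$ if
\[
\|f(v)-f(u)\|\le(v-u)\,w(v)\quad\text{for }s\le u<v<t,
\qquad\text{and}\qquad
[w]_{s,t}:=\int_s^tw(r)(t-r)^\alpha dr<\infty.
\]
Once a weight has been chosen, we set $N(f):=\|f(s)\|(t-s)^\alpha+[w]_{s,t}$.
\end{defn}

Cutting $[u,v]$ into $n$ equal pieces, using the triangle inequality and letting
$n\to\infty$, we see that a weight satisfies
\begin{equation}\label{eq:var}
\|f(v)-f(u)\|\le\int_u^vw(r)\,dr,\qquad s\le u<v<t.
\end{equation}

In this subsection $f:[s,t)\to\cL(H)$ has weight $w$, and $g:[s',t')\to\cL(H)$ has
weight $w'$. For partitions $\cP$ of $[s,t]$ and $\cP'$ of $[s',t']$, put
\[
S_{\cP,\cP'}(f,g):=\sum_{[u,v]\in\cP}\ \sum_{[u',v']\in\cP'}
f(u)\,\big(\square_{(u,u'),(v,v')}Q\big)\,g(u')^*.
\]
Only left endpoints occur, so $f$ and $g$ are never evaluated at $t$ and $t'$.

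\begin{lem}\label{lem:abel}
For all partitions $\cP$ and $\cP'$ we have $\|S_{\cP,\cP'}(f,g)\|\le\nQ\,N(f)N(g)$.
\end{lem}

\begin{proof}
Let $s=u_0<\dots<u_n=t$ and $s'=u_0'<\dots<u_{n'}'=t'$ be the partition points. Put
$a_0=f(s)$ and $a_p=f(u_p)-f(u_{p-1})$ for $0<p<n$, and define $b_q$ from $g$ in the
same way. Substitute $f(u_i)=\sum_{p\le i}a_p$ and $g(u_j')=\sum_{q\le j}b_q$, and sum
over $i$ and $j$ first. The cells with $i\ge p$ and $j\ge q$ tile
$[u_p,t]\times[u_q',t']$, so
\[
S_{\cP,\cP'}(f,g)=\sum_{p<n}\sum_{q<n'}a_p\,\big(\square_{(u_p,u_q'),(t,t')}Q\big)\,b_q^*.
\]
By \eqref{eq:Q}, the norm of this sum is at most
\[
\nQ\Big(\sum_{p<n}\|a_p\|(t-u_p)^\alpha\Big)\Big(\sum_{q<n'}\|b_q\|(t'-u_q')^\alpha\Big).
\]
For $p>0$, \eqref{eq:var} gives
$\|a_p\|(t-u_p)^\alpha\le\int_{u_{p-1}}^{u_p}w(r)(t-r)^\alpha dr$. Hence the first
bracket is at most $N(f)$, and likewise the second is at most $N(g)$.
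\end{proof}

The lemma already contains the convergence of the sums. For $\delta>0$, put
\[
\varepsilon(\delta):=\int_s^tw(r)\big(\delta\wedge(t-r)\big)^\alpha dr,
\]
and define $\varepsilon'(\delta)$ in the same way from $w'$ on $[s',t')$. Both
functions are nondecreasing, and they tend to $0$ with $\delta$ by dominated
convergence.

\begin{prop}\label{prop:conv}
As $|\cP|\vee|\cP'|\to0$, the sums $S_{\cP,\cP'}(f,g)$ converge in operator norm. The
limit, denoted by $\int_s^t\int_{s'}^{t'}f(r)\,d^2Q(r,r')\,g(r')^*$, satisfies
\begin{equation}\label{eq:master}
\Big\|\int_s^t\int_{s'}^{t'}f(r)\,d^2Q(r,r')\,g(r')^*\Big\|\le\nQ\,N(f)N(g).
\end{equation}
\end{prop}

\begin{proof}
Let $\tilde\cP$ refine $\cP$, and let $\tilde\cP[u,v]$ be the partition it induces on
$[u,v]\in\cP$. By additivity of rectangular increments,
\[
S_{\tilde\cP,\cP'}(f,g)-S_{\cP,\cP'}(f,g)
=\sum_{[u,v]\in\cP}S_{\tilde\cP[u,v],\,\cP'}\big(f-f(u),g\big).
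\]
On $[u,v)$ the function $f-f(u)$ has weight $w$ and vanishes at $u$. By
Lemma \ref{lem:abel}, the norm of the right-hand side is therefore at most
\[
\nQ\,N(g)\sum_{[u,v]\in\cP}\int_u^vw(r)(v-r)^\alpha dr\le\nQ\,N(g)\,\varepsilon(|\cP|).
\]
The same holds in the second variable. If also $\tilde\cP'$ refines $\cP'$, we thus get
\begin{equation}\label{eq:cauchy}
\|S_{\tilde\cP,\tilde\cP'}(f,g)-S_{\cP,\cP'}(f,g)\|
\le\nQ\big(\varepsilon(|\cP|)N(g)+N(f)\,\varepsilon'(|\cP'|)\big).
\end{equation}
Comparing two pairs of partitions with their common refinement shows that the sums
are Cauchy, so they converge in $\cL(H)$. Lemma \ref{lem:abel} gives
\eqref{eq:master} in the limit.
\end{proof}

\subsection{Integration of singular kernels}

Let $0\le\eta<\alpha$ and $\rho:=\alpha-\eta\in(0,1)$. Fix any $\kappa\in(1-\rho,1)$
and put $\beta:=\rho+\kappa$. Then $(\beta,\kappa)\in(1,\infty)\times[0,1)$ and
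$\beta-\kappa=\rho$. For $\zeta\in[0,\rho]$ and $\theta\in[\zeta,1]$, define
\begin{align*}
\Phi(\tau,t,s)&:=\big[|\tau-t|^{-\kappa}|t-s|^\beta\big]\wedge|t-s|^{\beta-\kappa},\\
\Psi(\tau_1,\tau_2,t,s)&:=|\tau_1-\tau_2|^\theta|\tau_2-t|^{-\theta+\zeta}
\Big(\big[|\tau_2-t|^{-\kappa-\zeta}|t-s|^\beta\big]\wedge|t-s|^{\beta-\kappa-\zeta}\Big).
\end{align*}
We set $\Phi=\Psi=0$ if $s=t$, and $\Psi=0$ if $\tau_1=\tau_2$. The weights we need are
\[
w_\tau(r):=(\tau-r)^{-1-\eta},\qquad
w_{\tau_1,\tau_2}(r):=w_{\tau_2}(r)\Big(1\wedge\frac{\tau_1-\tau_2}{\tau_2-r}\Big).
\]

\begin{lem}\label{lem:weights}
For $s<t\le\tau$ and $s<t\le\tau_2<\tau_1$, respectively, we have
\[
[w_\tau]_{s,t}\le\frac{\Phi(\tau,t,s)}{\rho},\qquad
[w_{\tau_1,\tau_2}]_{s,t}\le\frac{\Psi(\tau_1,\tau_2,t,s)}{\rho(1-\rho)}.
\]
\end{lem}

\begin{proof}
Write $\ell=t-s$, $d=\tau-t$ and $x=t-r$. For $\lambda\in[0,1]$ we have
$(d+x)^{-1-\eta}\le d^{-\lambda}x^{\lambda-1-\eta}$, and so
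\[
[w_\tau]_{s,t}=\int_0^\ell(d+x)^{-1-\eta}x^\alpha dx\le\rho^{-1}d^{-\lambda}\ell^{\rho+\lambda}.
\]
The choices $\lambda=\kappa$ and $\lambda=0$ prove the first inequality.

Now take $\tau=\tau_2$, and put $h=\tau_1-\tau_2$ and $m=h\vee d$. The additional
factor $1\wedge\frac{h}{d+x}$ is at most $(h/d)^\theta$, which gives
$[w_{\tau_1,\tau_2}]_{s,t}\le\rho^{-1}h^\theta d^{-\theta-\kappa}\ell^\beta$. The same
factor is also at most $h/(m\vee x)$. Splitting the integral at $x=m$ if $\ell>m$, we find
\[
[w_{\tau_1,\tau_2}]_{s,t}\le h\int_0^\ell\frac{x^{\rho-1}}{m\vee x}\,dx
\le\frac hm\cdot\frac{(\ell\wedge m)^\rho}{\rho(1-\rho)}
\le\Big(\frac hm\Big)^{\theta}\frac{m^\zeta\ell^{\rho-\zeta}}{\rho(1-\rho)}
\le\frac{h^\theta d^{-\theta+\zeta}\ell^{\rho-\zeta}}{\rho(1-\rho)}.
\]
The last step uses $m\ge d$ and $\theta\ge\zeta$. The two bounds together give the
second inequality.
\end{proof}

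We come to the theorem of Benth and Harang.

\begin{thm}\label{thm:main}
Let $\alpha\in(0,1)$ and $\eta\in[0,\alpha)$, and let $Q\in\cQ_\alpha$ and
$K\in\cK_\eta$. For $(\tau,t),(\tau',t')\in\Delta_2^T$, the limit
\begin{equation}\label{eq:def}
\cI(K,Q)^{\tau,\tau'}(t,t'):=\lim_{|\cP|\vee|\cP'|\to0}\
\sum_{\substack{[u,v]\in\cP\\ [u',v']\in\cP'}}
K(\tau,u)\,\big(\square_{(u,u'),(v,v')}Q\big)\,K(\tau',u')^*
\end{equation}
over partitions of $[0,t]$ and $[0,t']$ exists in operator norm, and so defines a
unique element of $\cL(H)$. For $(\tau,v,u),(\tau',v',u')\in\Delta_3^T$ we have
\begin{equation}\label{eq:add}
\square_{(u,u'),(v,v')}\cI(K,Q)^{\tau,\tau'}
=\int_u^v\int_{u'}^{v'}K(\tau,r)\,d^2Q(r,r')\,K(\tau',r')^*.
\end{equation}
Moreover, let $\beta,\kappa,\Phi,\Psi$ be as above, with any $\zeta\in[0,\rho]$ and
$\theta\in[\zeta,1]$, and put
\[
M:=\frac{\nK^2\,\|Q\|_{\cQ_\alpha}}{\rho^2(1-\rho)^2}.
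\]
For $(\tau,t,s),(\tau',t',s')\in\Delta_3^T$ and
$(\tau_1,\tau_2,t,s),(\tau_1',\tau_2',t',s')\in\Delta_4^T$, the following integrals
exist and satisfy
\begin{multline*}
{\rm(i)}\quad\Big\|\int_s^t\int_{s'}^{t'}\big(K(\tau,r)-K(\tau,s)\big)\,d^2Q(r,r')\,
\big(K(\tau',r')-K(\tau',s')\big)^*\Big\|\\
\le M\,\Phi(\tau,t,s)\,\Phi(\tau',t',s'),
\end{multline*}
\begin{multline*}
{\rm(ii)}\quad\Big\|\int_s^t\int_{s'}^{t'}\big(K(\tau,r)-K(\tau,s)\big)\,d^2Q(r,r')\,
\big(\square_{(\tau_2',s'),(\tau_1',r')}K\big)^*\Big\|\\
\le M\,\Phi(\tau,t,s)\,\Psi(\tau_1',\tau_2',t',s'),
\end{multline*}
\begin{multline*}
{\rm(iii)}\quad\Big\|\int_s^t\int_{s'}^{t'}\big(\square_{(\tau_2,s),(\tau_1,r)}K\big)\,
d^2Q(r,r')\,\big(K(\tau',r')-K(\tau',s')\big)^*\Big\|\\
\le M\,\Psi(\tau_1,\tau_2,t,s)\,\Phi(\tau',t',s'),
\end{multline*}
\begin{multline*}
{\rm(iv)}\quad\Big\|\int_s^t\int_{s'}^{t'}\big(\square_{(\tau_2,s),(\tau_1,r)}K\big)\,
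d^2Q(r,r')\,\big(\square_{(\tau_2',s'),(\tau_1',r')}K\big)^*\Big\|\\
\le M\,\Psi(\tau_1,\tau_2,t,s)\,\Psi(\tau_1',\tau_2',t',s').
\end{multline*}
\end{thm}

\begin{proof}
We may assume that all intervals have positive length and that $\tau_1>\tau_2$ and
$\tau_1'>\tau_2'$, since otherwise the integral in question is zero. Put $k=\nK$. On
$[s,t)$,
\begin{equation}\label{eq:weights}
K(\tau,\cdot)\ \text{ has weight }\ kw_\tau,\qquad
K(\tau_1,\cdot)-K(\tau_2,\cdot)\ \text{ has weight }\ kw_{\tau_1,\tau_2}.
\end{equation}
Indeed, the first Lipschitz bound is \eqref{eq:K3} with exponent $1$ on $|v-u|$, and
the second is \eqref{eq:K4} with the same exponent and $\nu\in\{0,1\}$. Integrability
follows from $[w_\tau]_{s,t}\le(t-s)^\rho/\rho$ and $w_{\tau_1,\tau_2}\le w_{\tau_2}$.
Proposition \ref{prop:conv} now gives the existence of \eqref{eq:def} and of the
integral in \eqref{eq:add}.

To prove \eqref{eq:add}, take partitions of $[0,v]$ and $[0,v']$ having $u$ and $u'$
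among their points. In the alternating combination of the four Riemann sums, only the
cells inside $[u,v]\times[u',v']$ remain. Letting the meshes tend to zero gives
\eqref{eq:add}.

Finally, subtract from each function in \eqref{eq:weights} its value at $s$. This keeps
the weight and removes the first term of $N$. By Lemma \ref{lem:weights},
\[
N\big(K(\tau,\cdot)-K(\tau,s)\big)\le\frac{k\,\Phi(\tau,t,s)}{\rho(1-\rho)},\qquad
N\big(\square_{(\tau_2,s),(\tau_1,\cdot)}K\big)\le\frac{k\,\Psi(\tau_1,\tau_2,t,s)}{\rho(1-\rho)},
\]
and the same holds in the primed variables. Statements (i)--(iv) are
Proposition \ref{prop:conv} for the four possible choices of $f$ and $g$.
\end{proof}

\begin{rem}
Theorem \ref{thm:main} is slightly stronger than its counterpart in \cite{BH}. The
constant is explicit and does not depend on $\kappa$, $\theta$ or $\zeta$, and the
endpoint $\zeta=\rho$ is allowed. Also, the second entries of the minima involve
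$|t-s|$ rather than the larger $|\tau-s|$.
\end{rem}

\begin{rem}
The argument relies on the Lipschitz cases of \eqref{eq:K3} and \eqref{eq:K4}, which
are part of the definition of $\cK_\eta$. It does not replace the sewing lemma for
integrands that are only H\"older continuous, such as those arising in nonlinear
Volterra equations.
\end{rem}

\section{Applications}

We record two consequences of the estimates above. The assumptions are those of
Theorem \ref{thm:main}, and $C$ denotes a constant depending only on $\alpha$, $\eta$
and $T$.

\subsection{Rate of convergence}

\begin{prop}
If $\eta>0$, the Riemann sum in \eqref{eq:def} differs from its limit by at most
$C\nK^2\nQ\big(|\cP|^\rho+|\cP'|^\rho\big)$, uniformly in $\tau,t,\tau',t'$.
\end{prop}

\begin{proof}
Let $k=\nK$ and $f=K(\tau,\cdot)$ on $[0,t)$. By \eqref{eq:K1} and
Lemma \ref{lem:weights}, $N(f)\le k(1+\rho^{-1})T^\rho$. Furthermore,
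\[
\varepsilon(\delta)\le k\int_0^\infty x^{-1-\eta}(\delta\wedge x)^\alpha dx
=k(\rho^{-1}+\eta^{-1})\delta^\rho.
\]
The same bounds hold in the primed variables. Now let the meshes of $\tilde\cP$ and
$\tilde\cP'$ tend to zero in \eqref{eq:cauchy}.
\end{proof}

\subsection{Regularity and stability of the covariance operator}
For $K,L\in\cK_\eta$, Proposition \ref{prop:conv} and \eqref{eq:weights} allow us to define
\[
R(t,t'):=\int_0^t\int_0^{t'}K(t,r)\,d^2Q(r,r')\,L(t',r')^*.
\]
In \cite[Prop.~20]{BH} it is shown that $R\in\cQ_\zeta$ for every $\zeta<\rho$ when
$L=K$. The endpoint case of Lemma \ref{lem:weights} removes the loss.

\begin{prop}
We have $\|R\|_{\cQ_\rho}\le C\nK\|L\|_{\cK_\eta}\nQ$.
\end{prop}

\begin{proof}
Let $s<t$ and $s'<t'$. Put $f_1=K(t,\cdot)$ on $[s,t)$ and
$f_2=K(t,\cdot)-K(s,\cdot)$ on $[0,s)$, omitting $f_2$ if $s=0$. Define $g_1,g_2$ in
the same way from $L$, $s'$ and $t'$. Splitting the Riemann sums at $s$ and $s'$ shows
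that $\square_{(s,s'),(t,t')}R$ is the sum of the integrals of $f_i\,d^2Q\,g_j^*$ over
their respective rectangles.

Let $k=\nK$. By \eqref{eq:K1} and Lemma \ref{lem:weights},
$N(f_1)\le k(1+\rho^{-1})(t-s)^\rho$. By \eqref{eq:K2} with $\nu=\rho$ and
Lemma \ref{lem:weights} with $\theta=\zeta=\rho$,
\[
N(f_2)\le k(t-s)^\rho s^{-\eta-\rho}s^\alpha+\frac{k\,\Psi(t,s,s,0)}{\rho(1-\rho)}
=k\Big(1+\frac1{\rho(1-\rho)}\Big)(t-s)^\rho.
\]
The analogous bounds hold for $g_1$ and $g_2$, so \eqref{eq:master} gives the required
estimate for $\|R\|_{\rho,(1,1)}$. Since $R$ vanishes on the axes, each of the two
remaining seminorms is at most $T^\rho\|R\|_{\rho,(1,1)}$.
\end{proof}

\begin{rem}
As $R$ is real-linear in each of $K$, $Q$ and $L$, it follows that $(K,Q)\mapsto R$,
with $L=K$, is Lipschitz from bounded subsets of $\cK_\eta\times\cQ_\alpha$ to
$\cQ_\rho$. This is the stability estimate \cite[Prop.~21]{BH} at the endpoint. The
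exponent $\rho$ cannot be raised: for $H=\RR$, $K(t,r)=L(t,r)=(t-r)^{-\eta}$ and
$Q(r,r')=(rr')^\alpha$, the function $R$ is a positive multiple of $(tt')^\rho$.
\end{rem}

\appendix

\section{Comparison with the original estimates}\label{app}

The right-hand sides in \cite[Thm.~17]{BH} are written as minima of products. They
follow from ours by $(a\wedge b)(a'\wedge b')\le aa'\wedge bb'$ together with
$|t-s|\le|\tau-s|$ and $|t-s|\le|\tau_2-s|$. Thus the left-hand side of (i) is at most
\begin{equation}\label{eq:origi}
M\Big(\big[|\tau-t||\tau'-t'|\big]^{-\kappa}\big[|t-s||t'-s'|\big]^\beta
\wedge\big[|\tau-s||\tau'-s'|\big]^{\beta-\kappa}\Big),
\end{equation}
and that of (ii) is at most
\begin{multline}\label{eq:origii}
M|\tau_1'-\tau_2'|^\theta|\tau_2'-t'|^{-\theta+\zeta}\\
\times\Big(|\tau-t|^{-\kappa}|\tau_2'-t'|^{-\kappa-\zeta}\big[|t-s||t'-s'|\big]^\beta
\wedge|\tau-s|^{\beta-\kappa}|\tau_2'-s'|^{\beta-\kappa-\zeta}\Big).
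\end{multline}
For (iii) the primed and unprimed variables are exchanged. For (iv) both groups of
variables enter as the primed ones do in \eqref{eq:origii}.

The printed statement differs from these formulas in three places, and one example
shows that a correction is needed in each. Take $H=\RR$, $0<\eta<\alpha$, and
\[
Q(r,r')=rr',\qquad K(\tau,r)=\tau r+(T-r)^{-\eta}.
\]
We have $\square_{(\tau_2,u),(\tau_1,v)}K=(\tau_1-\tau_2)(v-u)$, and $K$ satisfies
even the stricter condition mentioned in Remark \ref{rem:class}. Each integral in
(i)--(iv) is a product of two Lebesgue integrals, which are positive in all
nondegenerate cases.

\begin{enumerate}[label={\rm(\alph*)},leftmargin=0.9cm,itemsep=0.08in]
\item In (i), $|\tau-t'|$ is printed where \eqref{eq:origi} has $|\tau'-t'|$. Fix
$s<t<\tau<T$, and let $\tau'=t'=T$ and $s'=T-\epsilon$. The left-hand side is at least
a positive multiple of $\epsilon^{1-\eta}$, while the printed bound is
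$O(\epsilon^\beta)$ with $\beta>1$. The same choice rules out $\kappa=0$. The bound
actually derived in the proof in \cite{BH} has the form \eqref{eq:origi}.

\item In (ii)--(iv), the exponent $\zeta$ is placed inside the brackets, as in
$[|\tau-t||\tau-t'|^{-\zeta}]^{-\kappa}$, and $\tau$ or $\tau'$ is written where
$\tau_2$ or $\tau_2'$ is meant. For $\zeta>0$ the printed bound in (ii) then vanishes
when $t<\tau=t'<\tau_2'$, although the integral does not. The exponents
$-\kappa-\zeta$ and $\beta-\kappa-\zeta$ in \eqref{eq:origii} are those of the one
dimensional estimate \cite[Lem.~10(iii)]{BH}, and they agree with the last step of
the proof of the theorem there.

\item No range is given for $\theta$. If $\theta<\zeta$, then \eqref{eq:origii} tends
to $0$ as $t'\uparrow\tau_2'$, while the integral has a positive limit. If $\theta>1$,
the estimate fails as $\tau_1'\downarrow\tau_2'$, because the integral is linear in
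$\tau_1'-\tau_2'$. Hence the range $\theta\in[\zeta,1]$ in Theorem \ref{thm:main} is
the largest possible.
\end{enumerate}

\begin{thebibliography}{10}

\bibitem{AMN}
{\sc E.~Al\`os, O.~Mazet, and D.~Nualart},
{\em Stochastic calculus with respect to Gaussian processes},
Ann. Probab., 29 (2001), pp.~766--801.

\bibitem{BH}
{\sc F.~E. Benth and F.~A. Harang},
{\em Infinite dimensional pathwise Volterra processes driven by Gaussian noise --
Probabilistic properties and applications},
Electron. J. Probab., 26 (2021), no.~114, pp.~1--42. Preprint arXiv:2005.14460 (2020).

\bibitem{DT}
{\sc A.~Deya and S.~Tindel},
{\em Rough Volterra equations 1: the algebraic integration setting},
Stoch. Dyn., 9 (2009), pp.~437--477.

\bibitem{Harang}
{\sc F.~A. Harang},
{\em An extension of the sewing lemma to hyper-cubes and hyperbolic equations driven
by multi-parameter Young fields}, arXiv:1806.09915.

\bibitem{HT}
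{\sc F.~A. Harang and S.~Tindel},
{\em Volterra equations driven by rough signals},
Stochastic Process. Appl., 142 (2021), pp.~34--78.

\bibitem{Hardy}
{\sc G.~H. Hardy},
{\em On the convergence of certain multiple series},
Proc. London Math. Soc. (2), 1 (1904), pp.~124--128.

\bibitem{KR}
{\sc I.~Kruk and F.~Russo},
{\em Malliavin-Skorohod calculus and Paley-Wiener integral for covariance singular
processes}, arXiv:1011.6478.

\bibitem{Lim}
{\sc N.~Lim},
{\em Young-Stieltjes integrals with respect to Volterra covariance functions},
arXiv:1806.02214.

\bibitem{Towghi}
{\sc N.~Towghi},
{\em Multidimensional extension of L.~C. Young's inequality},
J. Inequal. Pure Appl. Math., 3 (2002), Article 22.

\bibitem{Young}
{\sc W.~H. Young},
{\em On multiple integration by parts and the second theorem of the mean},
Proc. London Math. Soc. (2), 16 (1917), pp.~273--293.

\end{thebibliography}

\end{document}
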